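\documentclass[leqno,a4paper,12pt]{article}

\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remarke}[theorem]{Remark}
\newenvironment{remark}{\begin{remarke}\rm}{\end{remarke}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\Pt}{{\mathcal P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathfrak G}}
\newcommand{\pa}{\partial}
\newcommand{\cqd}{\hfill$\Box$}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the vector-valued Littlewood-Paley-Stein
inequalities for subordinated semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mart\'\i nez, Torrea and Xu characterized martingale cotype and type
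by one-sided $L^p$ inequalities for the $g$-functions of subordinated
Poisson semigroups. We give a short proof of their theorem. An
elementary estimate on the subordination kernel shows that the
$g$-function is pointwise at most $6$ times the expected $\ell^q$-norm
of the increments of the original semigroup along a random increasing
sequence of times. Rota's theorem turns these increments into
martingale differences. All $1<p<\infty$ are treated at once, without
maximal inequalities, complex interpolation or singular integrals. The
converse implications are proved on finite probability spaces.

\smallskip
\noindent{\em Key words:} Littlewood-Paley theory, symmetric diffusion
semigroups, subordination, martingale type and cotype.

\noindent{\em MSC:} 46B20; 42B25, 47D07, 60G42.
\end{abstract}


\section{Introduction and preliminaries}

Let $\B$ be a Banach space and let $1<p,q<\infty$. For a finite
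$\B$-valued $L^p$-martingale $f=(f_0,\dots,f_n)$ on a probability
space, put
$$
S_qf=\Big(\sum_{k=1}^n\|f_k-f_{k-1}\|_\B^q\Big)^{1/q},
$$
and consider the two inequalities
\begin{gather}
\|S_qf\|_{L^p}\le C\,\|f_n\|_{L^p_\B},\label{mcotype}\\
\|f_n\|_{L^p_\B}\le C\big(\|f_0\|_{L^p_\B}+\|S_qf\|_{L^p}\big).
\label{mtype}
\end{gather}
Martingale cotype $q$ means that, for some $p$ and $C$, every such
martingale satisfies \eqref{mcotype}. Martingale type $q$ is defined in
the same way by \eqref{mtype}. We write $M_{p,q}(\B)\in[0,\infty]$ for
the best constant in \eqref{mcotype}. These notions are due to Pisier,
and we take for granted their two basic properties \cite{Pi1,Pi2}:
neither depends on the choice of $p\in(1,\infty)$, and $\B$ has
martingale type $q$ iff $\B^*$ has martingale cotype $q'=q/(q-1)$.

\medskip

Xu \cite{Xu1} found that the same classes of spaces arise when $S_q$ is
replaced by the $q$-version of the Littlewood-Paley $g$-function on the
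torus. Mart\'\i nez, Torrea and Xu \cite{MTX} carried this over to
Stein's setting \cite{St}, which is the following. A symmetric
diffusion semigroup on a $\sigma$-finite measure space $(\Omega,\mu)$
is a semigroup $\{\Tt_t\}_{t\ge0}$ of positivity preserving operators
that are contractive on every $L^p(\Omega)$, $1\le p\le\infty$, are
selfadjoint and strongly continuous on $L^2(\Omega)$, and satisfy
$\Tt_0={\rm Id}$ and $\Tt_t1=1$. As usual, the action on $L^\infty$ is
the adjoint of the action on $L^1$. The subordinated Poisson semigroup
is
\begin{equation}\label{subordination}
\Pt_t=\int_0^\infty\rho_t(u)\,\Tt_u\,du,\qquad
\rho_t(u)=\frac{t}{2\sqrt\pi}\,\frac{e^{-t^2/4u}}{u^{3/2}}.
\end{equation}
The classical formula
\begin{equation}\label{laplace}
\int_0^\infty e^{-\lambda u}\rho_t(u)\,du=e^{-t\sqrt\lambda},
\qquad\lambda\ge0,
\end{equation}
shows that the $\rho_t$ are probability densities and that
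$\rho_s*\rho_t=\rho_{s+t}$. Positive contractions extend to
contractions of the Bochner space $L^p_\B(\Omega)$, and we keep the
same symbols for the extensions. The $g$-function of
$f\in L^p_\B(\Omega)$ is
$$
\G_qf(x)=\Big(\int_0^\infty\big\|t\,\pa_t\Pt_tf(x)\big\|_\B^q\,
\frac{dt}{t}\Big)^{1/q}.
$$
The main theorem of \cite{MTX} says that martingale cotype $q$ is
equivalent to the boundedness of $\G_q$ from $L^p_\B(\Omega)$ to
$L^p(\Omega)$ for all these semigroups, and martingale type $q$ to the
reverse inequality. It is stated below as Theorems \ref{cotype} and
\ref{type}. The purpose of this note is to give a simpler proof.

\medskip

The hard part is the upper bound for $\G_q$. The proof in \cite{MTX}
passes to the means $\frac1t\int_0^t\Tt_s\,ds$, discretizes them with
the help of analyticity, and applies Rota's dilation theorem. This
leaves an inequality for Ces\`aro means of martingales, which is proved
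by a decomposition into dyadic blocks and the $\ell^q$-valued Doob
inequality. For $p=q$, Hyt\"onen and Naor \cite{HN} found a shorter
route through the increments of the semigroup. Xu \cite{Xu2} developed
it to treat $\Tt_t$ itself in place of $\Pt_t$, but reached $p\ne q$ by
complex interpolation with the estimate of \cite{MTX} for the means. A
different proof, valid for semigroups of regular contractions, is given
in \cite{Xu3}. It rests on Fendler's dilation, transference and
singular integrals, and one of its steps was simplified by sparse
domination in \cite{LLO}. The paper \cite{Xu3} also characterizes the
inequality by lacunary differences, in the framework of holomorphic
functional calculus.

\medskip

Our proof is closest to those of \cite{HN,Xu2}, since it also starts
from the increments of $\Tt_t$. The new step is the pointwise
inequality
\begin{equation}\label{pointwise}
\G_qf(x)\le6\,\E\Big(\sum_{k\in\Z}
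\big\|\Tt_{\tau_{k+1}}f(x)-\Tt_{\tau_k}f(x)\big\|_\B^q\Big)^{1/q},
\end{equation}
where $(\tau_k)$ is a random increasing sequence that does not depend
on $x$, on $f$ or on the semigroup. It holds in every Banach space and
is really a statement about functions of one real variable (Theorem
\ref{random times}). For each fixed value of $(\tau_k)$, Rota's theorem
reduces the $L^p$ estimate of the sum to \eqref{mcotype} with the same
$p$. Thus \eqref{pointwise} replaces all the intermediate steps
described above, and $p=q$ plays no special role.

The rest of the proof uses known ideas. Lemma \ref{increments} is a
standard consequence of Rota's theorem; for $p=q$ it is
\cite[Proposition 22]{HN}. The type inequality follows by the duality
argument of \cite{St,MTX}. The converse implications were deduced in
\cite{MTX} from the theorem of \cite{Xu1} on the torus. We prove them
directly, with the semigroups that Z.~Xu and Zhang \cite{XZ}, following
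Neveu \cite{Ne}, attach to a filtration. A passage to the limit on
finite filtrations replaces the estimates of \cite{XZ}. Let us add that
the $\tau_k$ are distributed as Brownian hitting times, whose use in
Littlewood-Paley theory is classical (see Meyer \cite{Me}), and that
time derivatives are also estimated through likelihood ratios, in a
different way and for Hilbert-valued functions, by Lai, Li and Li
\cite{LLL}.

\medskip

We record two routine facts. First, let $U_j$ and $U$ be positive
operators, contractive on $L^1$ and $L^\infty$. Then, for $1<p<\infty$,
\begin{equation}\label{convergence}
U_j\to U\mbox{ strongly on }L^2(\Omega)\quad\Longrightarrow\quad
U_j\to U\mbox{ strongly on }L^p_\B(\Omega).
\end{equation}
This follows from H\"older's inequality for simple functions, and then
by density. In particular, $u\mapsto\Tt_uf$ is continuous in
$L^p_\B(\Omega)$, and we may fix a jointly measurable version of
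$\Tt_uf(x)$.

Second, Minkowski's inequality shows that, for almost every $x$,
\begin{equation}\label{finite}
\int_0^\infty\rho_s(u)\,\|\Tt_uf(x)\|_\B\,du<\infty
\end{equation}
for all rational $s>0$. The same then holds for all $s>0$, because
$\rho_s/s$ decreases in $s$. For these $x$, formula
\eqref{subordination} defines $\Pt_tf(x)$ for all $t>0$. Since
$t\mapsto\rho_t$ is smooth from $(0,\infty)$ into $L^1(0,\infty)$, the
map $t\mapsto\Pt_t$ is also smooth in operator norm. Its derivative
$\Pt_t'$ satisfies $\Pt_t'f(x)=\pa_t\Pt_tf(x)$ for almost every $x$.


\section{The one-sided inequalities for subordinated semigroups}

Denote by $F$ the orthogonal projection of $L^2(\Omega)$ onto the
functions fixed by all $\Pt_t$. It is the strong limit of $\Pt_t$ as
$t\to\infty$, so it is positive and contractive for every $L^p$-norm.
The following are Theorems 2.1 and 2.2 of \cite{MTX}, with explicit
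constants.

\begin{theorem}\label{cotype}
Let $\B$ be a Banach space and $2\le q<\infty$. The conditions below
are equivalent.
\begin{itemize}
\item[{\sf i)}] $\B$ has martingale cotype $q$.
\item[{\sf ii)}] For each symmetric diffusion semigroup and each
$p\in(1,\infty)$, there is $C$ such that
\begin{equation}\label{gcotype}
\|\G_qf\|_{L^p(\Omega)}\le C\,\|f\|_{L^p_\B(\Omega)},
\qquad f\in L^p_\B(\Omega).
\end{equation}
\item[{\sf iii)}] Each symmetric diffusion semigroup satisfies
\eqref{gcotype} for some $p\in(1,\infty)$ and some $C$.
\end{itemize}
In {\sf ii)} one can take $C=6\,M_{p,q}(\B)$.
\end{theorem}

\begin{theorem}\label{type}
Let $\B$ be a Banach space and $1<q\le2$. The conditions below are
equivalent.
\begin{itemize}
\item[{\sf i)}] $\B$ has martingale type $q$.
\item[{\sf ii)}] For each symmetric diffusion semigroup and each
$p\in(1,\infty)$, there is $C$ such that
\begin{equation}\label{gtype}
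\|f\|_{L^p_\B(\Omega)}\le C\big(\|Ff\|_{L^p_\B(\Omega)}
+\|\G_qf\|_{L^p(\Omega)}\big),\qquad f\in L^p_\B(\Omega).
\end{equation}
\item[{\sf iii)}] Each symmetric diffusion semigroup satisfies
\eqref{gtype} for some $p\in(1,\infty)$ and some $C$.
\end{itemize}
In {\sf ii)} one can take $C=\max\{1,\,24\,M_{p',q'}(\B^*)\}$.
\end{theorem}

We begin with the random times. Let $\xi_j$, $j\in\Z$, be independent
positive random variables, $\xi_j$ having density $\rho_{2^j}$, and let
$\E$ denote expectation with respect to them. Put
$$
\tau_k=\sum_{j<k}\xi_j,\qquad k\in\Z.
$$
By \eqref{laplace}, $\E\,e^{-\lambda\tau_k}
=\prod_{j<k}e^{-2^j\sqrt\lambda}=e^{-2^k\sqrt\lambda}$ for $\lambda>0$.
Hence $(\tau_k)$ is almost surely an increasing sequence in
$(0,\infty)$, and
\begin{equation}\label{law}
\tau_k\mbox{ and }\tau_{k+1}-\tau_k
\mbox{ are independent, both with density }\rho_{2^k}.
\end{equation}
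The next result is the main step. No semigroup appears in it.

\begin{theorem}\label{random times}
Let $\B$ be any Banach space and $1\le q<\infty$. Let
$\varphi:(0,\infty)\to\B$ be strongly measurable, with
$\int_0^\infty\rho_s\|\varphi\|_\B<\infty$ for all $s>0$. Then
$\Phi(t)=\int_0^\infty\rho_t(u)\varphi(u)\,du$ is continuously
differentiable on $(0,\infty)$, and
$$
\Big(\int_0^\infty\|t\,\Phi'(t)\|_\B^q\,\frac{dt}{t}\Big)^{1/q}
\le6\,\E\Big(\sum_{k\in\Z}
\|\varphi(\tau_{k+1})-\varphi(\tau_k)\|_\B^q\Big)^{1/q}.
$$
\end{theorem}

Its proof needs one estimate on the kernel.

\begin{lemma}\label{kernel}
If $t\ge2s>0$, then $s\,|\pa_t\rho_t(u)|\le\rho_s(u)$ for all $u>0$.
\end{lemma}

\noindent{\sc Proof}. With $w=t^2/4u$,
$$
\frac{s\,|\pa_t\rho_t(u)|}{\rho_s(u)}
=|1-2w|\,e^{-(1-s^2/t^2)w}\le\max\{1,2w\}\,e^{-3w/4}\le1,
$$
because $e^y\ge ey$ and $3e/4>2$.\cqd

\medskip

\noindent{\sc Proof of Theorem \ref{random times}}. Fix $s>0$ and let
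$t>3s$. Since $\rho_t=\rho_s*\rho_{t-s}$ and $\int\rho_{t-s}=1$,
$$
\Phi(t)-\Phi(s)=\int_0^\infty\!\!\int_0^\infty
\rho_s(u)\,\rho_{t-s}(v)\,\big[\varphi(u+v)-\varphi(u)\big]\,du\,dv.
$$
By Lemma \ref{kernel}, $s\,|\pa_t\rho_{t-s}(v)|\le\rho_s(v)$.
Differentiation in $t$ therefore gives
\begin{equation}\label{derivative}
s\,\|\Phi'(t)\|_\B\le\int_0^\infty\!\!\int_0^\infty
\rho_s(u)\,\rho_s(v)\,\|\varphi(u+v)-\varphi(u)\|_\B\,du\,dv.
\end{equation}
The right side is at most
$\int(\rho_{2s}+\rho_s)\|\varphi\|_\B<\infty$, so dominated convergence
justifies the differentiation and shows that $\Phi'$ is continuous.

Take $s=2^k$. By \eqref{law}, the right side of \eqref{derivative}
equals $\E D_k$, where
$D_k=\|\varphi(\tau_{k+1})-\varphi(\tau_k)\|_\B$. Thus
$\|t\,\Phi'(t)\|_\B\le6\,\E D_k$ for $3\cdot2^k<t\le6\cdot2^k$. These
intervals partition $(0,\infty)$, and each has measure $\log2<1$ for
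$dt/t$. By Minkowski's inequality in $\ell^q$,
$$
\Big(\int_0^\infty\|t\,\Phi'(t)\|_\B^q\,\frac{dt}{t}\Big)^{1/q}
\le6\Big(\sum_k(\E D_k)^q\Big)^{1/q}
\le6\,\E\Big(\sum_kD_k^q\Big)^{1/q},
$$
as claimed.\cqd

\medskip

Next we recall Rota's theorem \cite{Ro}, in the form given in
\cite[Chapter IV]{St}.

\begin{theorem}[Rota]\label{rota}
Let $Q$ be a positive operator, contractive on every $L^p(\Omega)$ and
selfadjoint on $L^2(\Omega)$, with $Q1=1$. There are a measure space
$(\Sigma,m)$ and $\sigma$-algebras $\hat\F$ and
$\F_0\supset\F_1\supset\cdots$ of measurable sets, with $m$
$\sigma$-finite on each of them, such that the following holds. The
measure algebra of $(\Omega,\mu)$ can be identified with that of
$(\Sigma,\hat\F,m)$, and under this identification
$$
Q^{2n}f=\hat EE_nf,\qquad f\in L^p(\Omega),\quad n\ge0,
$$
where $\hat E=E(\,\cdot\,|\hat\F)$ and $E_n=E(\,\cdot\,|\F_n)$.
\end{theorem}

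This is a scalar identity, and it extends to $L^p_\B(\Omega)$,
$p<\infty$, by linearity and density. When $Q$ is given by a kernel, it
only expresses the reversibility of the Markov chain $(X_j)$ with
transition $Q$ and initial measure $\mu$. Indeed, with
$\hat\F=\sigma(X_0)$ and $\F_n=\sigma(X_j:j\ge n)$, one has
$E_n[f(X_0)]=Q^nf(X_n)$ and $\hat E[h(X_n)]=Q^nh(X_0)$.

\begin{lemma}\label{increments}
Let $1<p,q<\infty$ and $M_{p,q}(\B)<\infty$. For every symmetric
diffusion semigroup, every increasing sequence $(t_k)_{k\in\Z}$ in
$(0,\infty)$ and every $f\in L^p_\B(\Omega)$,
$$
\Big\|\Big(\sum_k\|\Tt_{t_{k+1}}f-\Tt_{t_k}f\|_\B^q\Big)^{1/q}
\Big\|_{L^p(\Omega)}\le M_{p,q}(\B)\,\|f\|_{L^p_\B(\Omega)}.
$$
\end{lemma}

\noindent{\sc Proof}. By monotone convergence it suffices to treat
finitely many times $t_0<\dots<t_r$. By continuity of $t\mapsto\Tt_tf$
we may take them rational, so that $t_k=2n_k\varepsilon$ with integers
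$n_k$ and some $\varepsilon>0$. Theorem \ref{rota} for
$Q=\Tt_\varepsilon$ gives $\Tt_{t_k}f=\hat EE_{n_k}f$. As $\hat E$ is a
contraction on $L^p_{\ell^q(\B)}(\Sigma)$, the left side is at most
$$
\Big\|\Big(\sum_{k=0}^{r-1}\|E_{n_{k+1}}f-E_{n_k}f\|_\B^q\Big)^{1/q}
\Big\|_{L^p(\Sigma)}.
$$
Now $(E_{n_r}f,\dots,E_{n_0}f)$ is a martingale whose last term has
norm at most $\|f\|_{L^p_\B}$, and \eqref{mcotype} concludes the proof.
(If $m$ is not a probability, partition $\Sigma$ into sets of
$\F_{n_r}$ of finite positive measure, apply \eqref{mcotype} on each
after normalization, and add the $p$-th powers.)\cqd

\medskip

For the converse implications a single semigroup is enough. Its
building blocks come from \cite{XZ}.

\begin{lemma}\label{test}
There is a symmetric diffusion semigroup with the following property,
for all $\B$ and all $1<p,q<\infty$. If it satisfies \eqref{gcotype}
with constant $C$, then $M_{p,q}(\B)\le C/c_q$, where
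$c_q=\Gamma(q)^{1/q}/q$. If it satisfies \eqref{gtype}, then $\B$ has
martingale type $q$.
\end{lemma}

\noindent{\sc Proof}. Call a {\em model} a finite probability space
with positive rational weights, together with a finite filtration whose
last $\sigma$-algebra contains all subsets. Up to isomorphism there are
countably many models.

It suffices to check \eqref{mcotype} and \eqref{mtype} on models. To
see this, let $(f_k)$ be any finite $L^p$-martingale. Choose adapted
simple functions $g_k$ with $\|f_k-g_k\|_{L^p_\B}<\varepsilon$. The
martingale $E(f_n|g_0,\dots,g_k)=E(f_k|g_0,\dots,g_k)$ is within
$2\varepsilon$ of $f_k$ and lives on finitely many atoms. Once its
final values are fixed, both sides of \eqref{mcotype} and \eqref{mtype}
are continuous in the weights of the atoms, which can thus be taken
rational.

Given a model, with conditional expectations
$E_0,\dots,E_n={\rm Id}$, and an integer $N\ge2$, define
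$$
\Tt^N_t=E_0+\sum_{k=1}^ne^{-N^{2k}t}(E_k-E_{k-1}).
$$
This is a semigroup, because $E_0$ and the $E_k-E_{k-1}$ are mutually
orthogonal projections. Summation by parts shows that $\Tt^N_t$ is a
convex combination of $E_0,\dots,E_n$. So it is a symmetric diffusion
semigroup. By \eqref{laplace}, the subordinated semigroup $\Pt^N_t$ is
obtained on replacing $N^{2k}$ by $N^k$. Hence $F=E_0$ and, with
$f_k=E_kf$ and $\psi(t)=te^{-t}$,
$$
t\,\pa_t\Pt^N_tf=-\sum_{k=1}^n\psi(N^kt)\,(f_k-f_{k-1}).
$$
Let $\psi_N$ equal $\psi$ on $[N^{-1/2},N^{1/2})$ and $0$ elsewhere.
The functions $\psi_N(N^kt)$, $1\le k\le n$, are disjointly supported.
Writing $\|\cdot\|_q$ for the norm of $L^q(dt/t)$ and $\G^N_q$ for the
$g$-function of $\Pt^N_t$, we get from the triangle inequality
$$
\big|\,\G^N_qf-\|\psi_N\|_q\,S_qf\,\big|
\le\|\psi-\psi_N\|_q\sum_{k=1}^n\|f_k-f_{k-1}\|_\B.
$$
Since $\|\psi\|_q=c_q$, it follows that, at each point of the model,
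\begin{equation}\label{limit}
\lim_{N\to\infty}\G^N_qf=c_q\,S_qf.
\end{equation}

Finally, let $\Omega$ be the disjoint union of one copy of each model
for each $N\ge2$, and let $\Tt_t$ act as $\Tt^N_t$ on that copy. This
is a symmetric diffusion semigroup on a $\sigma$-finite space. If it
satisfies \eqref{gcotype} or \eqref{gtype}, then so does each
$\Tt^N_t$ on each model, with the same $p$ and $C$. Letting
$N\to\infty$ and using \eqref{limit}, we obtain \eqref{mcotype} with
constant $C/c_q$, or \eqref{mtype} with constant $C\max\{1,c_q\}$,
respectively.\cqd

\medskip

In both theorems {\sf ii)} $\Rightarrow$ {\sf iii)} is trivial, and
{\sf iii)} $\Rightarrow$ {\sf i)} is contained in Lemma \ref{test}. It
remains to prove {\sf i)} $\Rightarrow$ {\sf ii)}.

\medskip

\noindent{\sc Proof of Theorem \ref{cotype}}. Let
$f\in L^p_\B(\Omega)$. By \eqref{finite}, Theorem \ref{random times}
applies to $\varphi(u)=\Tt_uf(x)$ for almost every $x$, and yields
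\eqref{pointwise}. Use Minkowski's inequality in $L^p(\Omega)$, and
then Lemma \ref{increments} for each fixed value of $(\tau_k)$:
$$
\|\G_qf\|_{L^p}\le6\,\E\,\Big\|\Big(\sum_k
\|\Tt_{\tau_{k+1}}f-\Tt_{\tau_k}f\|_\B^q\Big)^{1/q}\Big\|_{L^p}
\le6\,M_{p,q}(\B)\,\|f\|_{L^p_\B}.
$$
This is \eqref{gcotype}.\cqd

\medskip

\noindent{\sc Proof of Theorem \ref{type}}. Put
$R_t=\Pt_t-t\,\Pt_t'$. The function
$\rho_t(u)-t\,\pa_t\rho_t(u)=\frac{t^2}{2u}\rho_t(u)$ is a probability
density, so $R_t$ is an average of the operators $\Tt_u$. On
$L^2(\Omega)$ we can write $\Pt_t=e^{-t\Lambda}$ with $\Lambda\ge0$
selfadjoint, and then $R_t=(1+t\Lambda)e^{-t\Lambda}$. By the spectral
theorem and \eqref{convergence}, every $f\in L^p_\B(\Omega)$ satisfies
$$
\lim_{t\to0}R_tf=f,\qquad\lim_{t\to\infty}R_tf=Ff
\qquad\mbox{in }L^p_\B(\Omega).
$$
Moreover $\frac{d}{dt}R_{2t}=-4t\,\Pt_{2t}''=-4t\,(\Pt_t')^2$. Let
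$g\in L^{p'}_{\B^*}(\Omega)$ and $0<a<b<\infty$. The symmetry of
$\Pt_t'$ and H\"older's inequality, first in $t$ and then in $x$, give
\begin{align*}
\Big|\int_\Omega\langle R_{2a}f-R_{2b}f,\,g\rangle\,d\mu\Big|
&=4\,\Big|\int_a^b\!\int_\Omega
\langle t\,\Pt_t'f,\,t\,\Pt_t'g\rangle\,d\mu\,\frac{dt}{t}\Big|\\
&\le4\,\|\G_qf\|_{L^p}\,\|\G_{q'}g\|_{L^{p'}}.
\end{align*}
By {\sf i)}, $\B^*$ has martingale cotype $q'$, so Theorem \ref{cotype}
bounds the last factor by $6\,M_{p',q'}(\B^*)\|g\|_{L^{p'}_{\B^*}}$.
Let $a\to0$ and $b\to\infty$, and take the supremum over the unit ball
of $L^{p'}_{\B^*}(\Omega)$, which norms $L^p_\B(\Omega)$. We obtain
$$
\|f-Ff\|_{L^p_\B}\le24\,M_{p',q'}(\B^*)\,\|\G_qf\|_{L^p},
$$
and \eqref{gtype} follows.\cqd

\medskip

Two remarks on the scope of the argument conclude the note.

\begin{remark}
Let $L_{p,q}(\B)$ be the least $C$ for which \eqref{gcotype} holds for
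all symmetric diffusion semigroups. From $\Gamma(q+1)\ge(q/e)^q$ we get
$c_q\ge e^{-1}q^{-1/q}>1/4$. The proof therefore shows that
\begin{equation}\label{constants}
\tfrac14\,M_{p,q}(\B)\le L_{p,q}(\B)\le6\,M_{p,q}(\B).
\end{equation}
So the argument loses only an absolute factor, whatever $p$, $q$ and
$\B$ are. The two facts quoted from Pisier are not needed for
\eqref{constants}. They serve only to change the exponent $p$ and to
pass to $\B^*$.
\end{remark}

\begin{remark}
Subordination enters through Lemma \ref{kernel}, and symmetry through
Rota's theorem. The argument does not recover the later extensions in
\cite{Xu2,Xu3}, where these hypotheses are relaxed. For $q>2$, the
upper bound in \eqref{constants} is in fact false for the $g$-function
of $\Tt_t$ itself. Indeed, $M_{p,q}(\R)=O(p^{1/q})$ as $p\to\infty$, by
\cite{Xu3} and the lower bound in \eqref{constants}, while the best
dimension-free constant for the Euclidean heat semigroups grows like
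$\sqrt p$ \cite[Theorem 1.2]{LLL}.
\end{remark}


\begin{thebibliography}{MTX}

\bibitem[HN]{HN} Hyt\"onen, T., Naor, A. Heat flow and quantitative
differentiation, {\em J. Eur. Math. Soc.} {\bf 21} (2019), 3415--3466.
Numbering as in arXiv:1608.01915.

\bibitem[LLL]{LLL} Lai, X., Li, B., Li, J. Optimal orders for
Hilbert-valued Littlewood-Paley functions of symmetric semigroups,
arXiv:2611.10710 (2026).

\bibitem[LLO]{LLO} Lerner, A.K., Lorist, E., Ombrosi, S. Operator-free
sparse domination, {\em Forum Math. Sigma} {\bf 10} (2022);
arXiv:2106.16202.

\bibitem[MTX]{MTX} Mart\'\i nez, T., Torrea, J.L., Xu, Q. Vector-valued
Littlewood-Paley-Stein theory for semigroups, {\em Adv. Math.}
{\bf 203} (2006), 430--475.

\bibitem[Me]{Me} Meyer, P.-A. D\'emonstration probabiliste de certaines
in\'egalit\'es de Littlewood-Paley, {\em S\'eminaire de Probabilit\'es
X}, Lecture Notes in Math. {\bf 511}, Springer-Verlag, Berlin, 1976.

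\bibitem[Ne]{Ne} Neveu, J. Relations entre la th\'eorie des martingales
et la th\'eorie ergodique, {\em Ann. Inst. Fourier} {\bf 15} (1965),
31--42.

\bibitem[Pi1]{Pi1} Pisier, G. Martingales with values in uniformly
convex spaces, {\em Israel J. Math.} {\bf 20} (1975), 326--350.

\bibitem[Pi2]{Pi2} Pisier, G. {\em Martingales in Banach Spaces},
Cambridge University Press, Cambridge, 2016.

\bibitem[Ro]{Ro} Rota, G.-C. An ``Alternierende Verfahren'' for general
positive operators, {\em Bull. Amer. Math. Soc.} {\bf 68} (1962),
95--102.

\bibitem[St]{St} Stein, E.M. {\em Topics in Harmonic Analysis Related
to the Littlewood-Paley Theory}, Ann. of Math. Studies {\bf 63},
Princeton University Press, Princeton, 1970.

\bibitem[Xu1]{Xu1} Xu, Q. Littlewood-Paley theory for functions with
values in uniformly convex spaces, {\em J. reine angew. Math.}
{\bf 504} (1998), 195--226.

\bibitem[Xu2]{Xu2} Xu, Q. Vector-valued Littlewood-Paley-Stein theory
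for semigroups II, {\em Int. Math. Res. Not.} (2020); arXiv:1803.05107.

\bibitem[Xu3]{Xu3} Xu, Q. Holomorphic functional calculus and
vector-valued Littlewood-Paley-Stein theory for semigroups,
{\em J. Eur. Math. Soc.} {\bf 27} (2025), 3191--3248.

\bibitem[XZ]{XZ} Xu, Z., Zhang, H. From the Littlewood-Paley-Stein
inequality to the Burkholder-Gundy inequality, {\em Trans. Amer. Math.
Soc.} {\bf 376} (2023); arXiv:2111.05164.

\end{thebibliography}
\end{document}
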